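\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Spec}{Spec}

\title{Algebraic Tur\'an exponents of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Essentially all sharp lower bounds for Tur\'an numbers of bipartite graphs with cycles come from graphs defined by polynomials. We determine how far such constructions can go, for every forbidden graph, when they are valid over an algebraically closed field. If the probabilistic deletion method gives the exponent $2-1/m$ for a bipartite graph $H$, then the best algebraic exponent is $2-1/k$ for some $m\le k<m+2$, whatever the number and the degrees of the polynomials. In particular, it is $2-(2+o(1))/d$ for the hypercube $Q_d$, and it is at most $2-1/(r+1)$ for every $r$-degenerate graph. We also prove that it is at most $3/2$ for every planar bipartite graph. Thus the algebraic exponent of the cube is exactly $3/2$, whereas Erd\H{o}s conjectured that its Tur\'an exponent is $8/5$. Finally, we prove the Conlon--Lee conjecture for algebraic graphs. The main tool is a Knaster--Kuratowski--Mazurkiewicz lemma for local rings, which finds injective solutions of a polynomial system even when the degenerate solutions have larger dimension.
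\end{abstract}

\section{Introduction}

For a graph $H$, let $\ex(n,H)$ be the largest number of edges in an $H$-free graph on $n$ vertices. When $H$ is bipartite, even the exponent of this function is unknown in most cases; see the survey \cite{FS}. The general lower bound comes from the deletion method. If $H$ contains a cycle, it gives
\[
\ex(n,H)=\Omega\bigl(n^{2-1/m_2(H)}\bigr),\qquad\text{where}\quad m_2(H)=\max_{F\subseteq H,\ v(F)\ge3}\frac{e(F)-1}{v(F)-2}.
\]
Polynomial improvements on this bound have mostly come from algebra. Examples are generalized polygons \cite{Benson}, the graphs of Wenger \cite{Wenger} and of Lazebnik, Ustimenko, and Woldar \cite{LUW}, and the random polynomial method \cite{Bukh,BC,Conlon}. This last method supplies the lower bounds in the recent proof of the rational exponents conjecture \cite{rational}, and in the work of Dong, Gao, Li, and Liu \cite{DGLL} on induced rational exponents. It is natural to hope that better polynomials will settle the remaining problems, such as that of the cube. In this paper we study the limits of this approach.

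Let $K$ be an algebraically closed field of any characteristic. A subset of $K^m$ is \emph{constructible} if it is defined by a finite Boolean combination of polynomial equations. An \emph{algebraic graph} is a pair $G=(V,E)$, where $V\subseteq K^m$ is an infinite constructible set, and $E\subseteq V\times V$ is a non-empty symmetric constructible set disjoint from the diagonal. Its \emph{exponent} is $\dim E/\dim V$. The \emph{algebraic Tur\'an exponent} of $H$ is
\[
\alpha(H)=\sup\Bigl\{\frac{\dim E}{\dim V}:\ (V,E)\text{ is an $H$-free algebraic graph over some }K\Bigr\}.
\]
There is no restriction on the dimensions, or on the number and degrees of the polynomials.

An $H$-free algebraic graph of exponent $\beta$ gives $\ex(n,H)=\Omega(n^\beta)$ (Lemma~\ref{lem:finite}). Conversely, polynomials over $\F_q$ which define an $H$-free graph over every finite extension of $\F_q$ also define one over $\overline{\F}_q$. The definition covers the examples above, with generic polynomials in place of random ones. In particular, $\alpha(H)$ is the true Tur\'an exponent for the graphs used in \cite{rational} to realize all rationals in $(1,2)$; see Proposition~\ref{prop:rooted}.

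We stress two limitations. Our results concern algebraic host graphs, and give no new upper bound on $\ex(n,H)$ itself. They also do not cover constructions which rely on an equation having no solution in the ground field, such as Brown's graph \cite{Brown} and the norm graphs \cite{KRS}.

\subsection{General bipartite graphs}

The closest earlier work is due to Blagojevi\'c, Bukh, and Karasev \cite{BBK}. Using equivariant topology, they showed that a natural class of real hypersurface constructions cannot give extremal $K_{s,s}$-free graphs for $s\ge4$. Bukh and Jiang \cite{BJ} studied $C_4$-free hypersurfaces over algebraically closed fields. These works treat a single equation and a complete bipartite graph, whose symmetry is essential to the topological method.

Our main result applies to every forbidden graph. Write $\rho(H)=\max e(F)/v(F)$, where $F$ ranges over the non-empty subgraphs of $H$.

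\begin{theorem}\label{thm:main}
For every bipartite graph $H$ containing a cycle,
\[
2-\frac1{m_2(H)}\ \le\ \alpha(H)\ \le\ 2-\frac1{\lceil\rho(H)\rceil+1}.
\]
In particular, $\alpha(H)=2-1/k$ for some real $k$ with $m_2(H)\le k<m_2(H)+2$.
\end{theorem}

The lower bound is a translation of the deletion method, and the content lies in the upper bound. It says that, as the density of $H$ grows, algebraic graphs are asymptotically no better than random ones.

For arbitrary hosts, much less is known. Every $d$-regular bipartite $H$ satisfies $\ex(n,H)=O(n^{2-1/d})$ \cite{Furedi,AKS}. For the hypercube $Q_d$, Janzer and Sudakov \cite{JS} improved the exponent to $2-\frac1{d-1}+\frac1{(d-1)2^{d-1}}$. For $r$-degenerate bipartite graphs, Alon, Krivelevich, and Sudakov \cite{AKS} obtained the exponent $2-\frac1{4r}$ in response to a problem of Erd\H{o}s. Since $\rho(H)=d/2$ in the regular case and $\rho(H)<r$ in the degenerate case, Theorem~\ref{thm:main} removes the factors $2$ and $4$ between these bounds and the deletion bound.

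\begin{corollary}\label{cor:main}
Let $H$ be a bipartite graph containing a cycle.
\begin{itemize}
\item If $H$ is $d$-regular, for instance if $H=Q_d$, then $2-\frac2d<\alpha(H)\le2-\frac2{d+3}$.
\item If $H$ is $r$-degenerate, then $\alpha(H)\le2-\frac1{r+1}$.
\end{itemize}
\end{corollary}

For a large class of graphs we find the exponent exactly. If $H$ has parts $A$ and $B$, let $H^+$ be obtained by adding two adjacent vertices $x$ and $y$, with $x$ joined to all of $B$ and $y$ joined to all of $A$. This is the operation in the reduction theorem of Erd\H{o}s and Simonovits \cite{ES}.

\begin{theorem}\label{thm:plus}
If $H$ is bipartite and $\rho(H)$ is a positive integer, then
\[
\alpha(H^+)=2-\frac1{\rho(H)+1}=2-\frac1{m_2(H^+)}.
\]
\end{theorem}

Ferber, McKinley, and Samotij \cite{FMS} conjectured that the deletion bound can be improved by a power of $n$ for every graph containing a cycle. By Theorem~\ref{thm:plus}, algebraic graphs cannot prove this.

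\subsection{The cube and planar graphs}

The best known exponents for the cube are given by
\[
\Omega(n^{3/2})\le\ex(n,Q_3)\le O(n^{8/5}).
\]
The upper bound is from \cite{ES}, and Erd\H{o}s conjectured that it is sharp (see \cite{FS}). The lower bound uses only that $Q_3$ contains a $4$-cycle. The cube is the smallest of the prisms $C_{2\ell}\,\square\,K_2$. Gao, Janzer, Liu, and Xu \cite{GJLX} proved that these have Tur\'an number $\Theta(n^{3/2})$ for $\ell\ge4$, and an induced version for $\ell\ge10$ appears in \cite{DGLL}. For algebraic hosts, planarity alone is enough.

\begin{theorem}\label{thm:planar}
Every planar bipartite graph $H$ containing a cycle satisfies $\alpha(H)\le3/2$, with equality if $H$ contains a $4$-cycle. In particular, $\alpha(Q_3)=3/2$.
\end{theorem}

\subsection{Bounded degree on one side}

Suppose all vertices in one part of $H$ have degree at most $r$, so that $\ex(n,H)=O(n^{2-1/r})$ \cite{Furedi,AKS}. Conlon and Lee \cite{CL} conjectured that the exponent can be lowered whenever $H$ is $K_{r,r}$-free, and proved this for $r=2$. Sudakov and Tomon \cite{ST} proved the weaker bound $o(n^{2-1/r})$ for all $r$. With their theorem, our method gives the conjecture for algebraic hosts, with a saving that depends only on $H$.

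\begin{theorem}\label{thm:CL}
Let $r\ge2$, and let $H$ be a $K_{r,r}$-free bipartite graph containing a cycle. If all vertices in one part of $H$ have degree at most $r$, then $\alpha(H)<2-1/r$.
\end{theorem}

All the upper bounds face the same difficulty. The homomorphisms from $H$ to an algebraic graph are the solutions of a polynomial system, and counting variables and equations shows that there are many of them. However, this count is already met by degenerate solutions, such as those which send a whole part of $H$ to one vertex. We show that if the count holds with a little slack for a suitable family of quotients of $H$, then the solution set is too highly connected to lie inside the degenerate locus.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains the background and the lower bounds. In Section~\ref{sec:embed} we prove a general embedding theorem, from which Theorems~\ref{thm:main}, \ref{thm:plus}, \ref{thm:planar}, and \ref{thm:CL} are derived in Section~\ref{sec:appl}. Section~\ref{sec:remarks} lists some open problems.

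\section{Preliminaries and constructions}\label{sec:prelim}

We use the Zariski topology throughout, together with standard facts on dimension and smoothness from \cite{Hartshorne}. We first record the passage to finite graphs.

\begin{lemma}\label{lem:finite}
If there is an $H$-free algebraic graph of exponent $\beta$, then $\ex(n,H)=\Omega(n^\beta)$.
\end{lemma}

\begin{proof}
Regard the coefficients of the polynomials defining $V$ and $E$ as parameters. The statement that they define an $H$-free algebraic graph with the given dimensions is first-order in these parameters. By quantifier elimination, it is equivalent over all algebraically closed fields to a Boolean combination of equations with integer coefficients. A non-zero finitely generated ring has a finite residue field, so this condition can be met over some $\overline{\F}_p$.

Choose a finite field $\F_q$ over which $V$, $E$, and a top-dimensional irreducible component of the closure of $E$ are defined. By the Lang--Weil estimate \cite{LW}, the $\F_{q^j}$-points form an $H$-free graph with $O(q^{j\dim V})$ vertices and $\Omega(q^{j\dim E})$ edges as $j\to\infty$. Adding isolated vertices gives the bound for all large $n$.
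\end{proof}

Our upper bounds use only a neighbourhood of one typical edge.

\begin{lemma}\label{lem:local}
Let $G=(V,E)$ be an algebraic graph with $V\subseteq K^m$. There are irreducible varieties $X,Y\subseteq K^m$ of dimensions $a\le b\le\dim V$, distinct smooth points $x_0\in X$ and $y_0\in Y$, and an open neighbourhood $U$ of $(x_0,y_0)$ in $X\times Y$, with the following properties.
\begin{itemize}
\item The integer $c=a+b-\dim E$ satisfies $0\le c\le a$.
\item There are regular functions $g_1,\dots,g_c$ on $U$ whose common zero set contains $(x_0,y_0)$ and is contained in $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an irreducible locally closed set $E_0\subseteq E$ of dimension $\dim E$, and let $X$ and $Y$ be the closures of its two projections. As $E$ is symmetric, we may assume $a\le b$. Then $b\le\dim E_0\le a+b$, which is the first property. A general point $(x_0,y_0)$ of $E_0$ is smooth on $E_0$, and its coordinates are smooth on $X$ and $Y$. They are distinct because $G$ has no loops. Finally, a smooth subvariety of codimension $c$ in a smooth variety is locally defined by $c$ equations.
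\end{proof}

We call $(a,b,c)$ a \emph{type} of $G$. Since $\dim E=b+(a-c)$ and $a\le b\le\dim V$, for every real $k\ge1$ we have
\begin{equation}\label{eq:type}
a\le kc\quad\Longrightarrow\quad\frac{\dim E}{\dim V}\le1+\frac{a-c}{\dim V}\le2-\frac1k.
\end{equation}

We turn to the constructions. Write $\Emb(F,G)$ for the constructible set of injective homomorphisms from a finite graph $F$ to $G$. A set of negative dimension is understood to be empty.

\begin{lemma}\label{lem:generic}
For positive integers $a\ge c$ and $L\ge2$, there is an algebraic graph $G=(V,E)$ over $\C$ with $\dim V=a$ and $\dim E=2a-c$, such that every graph $F$ on at most $L$ vertices satisfies
\[
\dim\Emb(F,G)\le a\,v(F)-c\,e(F).
\]
\end{lemma}

\begin{proof}
Let $P$ be the vector space of $c$-tuples of polynomials of degree at most $L^2$ on $\C^a\times\C^a$. Given $f\in P$, take $V=\C^a\times\{0,1\}$, and join $(x,0)$ to $(y,1)$ when $f(x,y)=0$. For general $f$, the edge set is non-empty and has dimension $2a-c$.

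Fix $F$ and a proper colouring of it with colours $0$ and $1$. The injections $V(F)\to V$ respecting the colouring form a variety of dimension $a\,v(F)$. Such an injection sends the edges of $F$ to $e(F)\le L^2$ distinct points of $\C^a\times\C^a$. By interpolation, vanishing at these points imposes $c\,e(F)$ independent linear conditions on $f$. Hence the pairs consisting of $f$ and a colour-respecting embedding form a variety of dimension $\dim P+a\,v(F)-c\,e(F)$. Its fibre over a general $f$ has dimension at most $a\,v(F)-c\,e(F)$. There are finitely many coloured graphs to consider, so a general $f$ works for all of them.
\end{proof}

\begin{proposition}\label{prop:deletion}
If $H$ is bipartite and contains a cycle, then $\alpha(H)\ge2-1/m_2(H)$.
\end{proposition}

\begin{proof}
Let $F\subseteq H$ attain $m_2(H)$, and choose positive integers with $1\le a/c<m_2(H)$. Take $G$ from Lemma~\ref{lem:generic} with $L=v(F)$. The edges lying in a copy of $F$ form a constructible set of dimension at most $a\,v(F)-c\,e(F)<2a-c$. Removing them leaves an $H$-free algebraic graph of exponent $2-c/a$. Now let $a/c$ tend to $m_2(H)$.
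\end{proof}

The next proposition is the lower bound of Bukh and Conlon \cite{BC}, with their argument, in the present language. It is not needed later, but it shows that our setting includes their method. Let $F$ be a bipartite graph with an independent set $R\subsetneq V(F)$ of roots. It is \emph{balanced of density $\gamma$} if every set $S$ of non-roots meets at least $\gamma|S|$ edges, with equality when $S=V(F)\setminus R$. Let $F^t$ consist of $t$ copies of $F$ which agree on $R$ and are otherwise disjoint.

\begin{proposition}\label{prop:rooted}
If $F$ is balanced of density $\gamma\ge1$, then $\alpha(F^t)\ge2-1/\gamma$ for all large $t$.
\end{proposition}

\begin{proof}
Write $\gamma=a/c$, put $s=a|R|+1$, and apply Lemma~\ref{lem:generic} with $L=s\,v(F)$. Let $\Gamma$ be a union of $s$ copies of $F$ agreeing on $R$. Adding the copies one at a time shows that $e(\Gamma)\ge\gamma(v(\Gamma)-|R|)$. So the $s$-tuples of embeddings of $F$ which agree on $R$ form a set of dimension at most $a|R|<s$. Therefore no placement of the roots has infinitely many extensions. The finite fibres of a constructible map have bounded size, and hence $G$ is $F^t$-free for large $t$.
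\end{proof}

\section{Embedding into algebraic graphs}\label{sec:embed}

Let $H$ be a connected bipartite graph with parts $A$ and $B$ and at least three vertices. A \emph{frame} for $H$ is the union $T$ of a tree with vertex set $A$ and a tree with vertex set $B$. Thus $T$ has $v(H)-2$ edges, none of which is an edge of $H$. For $J\subseteq E(T)$, let $H/J$ be the simple bipartite graph obtained from $H$ by identifying the two ends of every edge in $J$ and merging parallel edges. Define
\[
\tau(H,T)=\max_{J\subsetneq E(T)}\frac{e(H/J)-1}{v(H/J)-2}.
\]
Since $H$ is connected, $\tau(H,T)\ge1$.

\begin{theorem}\label{thm:embed}
Let $T$ be a frame for $H$, and let $G$ be an algebraic graph of type $(a,b,c)$. If $a\ge\tau(H,T)\,c+1$, then $G$ contains $H$. Consequently,
\[
\alpha(H)\le2-\frac1{\lceil\tau(H,T)\rceil}.
\]
\end{theorem}

The main step is the following lemma. We say that a closed subset of $\Spec R$ is \emph{cut out by $t$ equations} if it equals $V(I)$ for some ideal $I$ with at most $t$ generators.

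\begin{lemma}\label{lem:KKM}
Let $(R,\fm)$ be a Noetherian local ring of dimension $N$, and let $n\ge1$. Let $Z$, $C_1,\dots,C_n$, and $D_1,\dots,D_n$ be non-empty closed subsets of $\Spec R$ satisfying the following conditions.
\begin{itemize}
\item[(i)] We have $C_i\subseteq D_i$ for every $i$, and $D_1\cap\dots\cap D_n=\{\fm\}$.
\item[(ii)] For every $J\subsetneq[n]$, including $J=\varnothing$, the set $Z\cap\bigcap_{i\in J}C_i$ is cut out by $N-n+|J|$ equations.
\end{itemize}
Then $Z\not\subseteq D_1\cup\dots\cup D_n$.
\end{lemma}

Condition (ii) only counts equations. They may be highly dependent, and $Z$ may have components of many different dimensions.

The lemma is an analogue of the Knaster--Kuratowski--Mazurkiewicz theorem \cite{KKM}, with $Z\setminus\{\fm\}$ in the role of a simplex and the sets $C_i$ marking its facets. Its use under a Hall-type condition resembles the use of Sperner's lemma by Aharoni and Haxell \cite{AH}. The case $n=2$ is essentially Grothendieck's connectedness theorem, and our proof iterates the Mayer--Vietoris argument for that theorem (see \cite[Chapter 19]{BS}).

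We first derive Theorem~\ref{thm:embed}, and then prove the lemma.

\subsection{Proof of Theorem~\ref{thm:embed} assuming Lemma~\ref{lem:KKM}}

Write $\tau=\tau(H,T)$, and take $X,Y,x_0,y_0,U,g_1,\dots,g_c$ from Lemma~\ref{lem:local}. Fix an edge $xy$ of $H$ with $x\in A$ and $y\in B$, and root the two trees of $T$ at $x$ and $y$. Order each of $A$ and $B$ so that every non-root vertex $v$ comes after its parent $v^-$. Let $I=V(H)\setminus\{x,y\}$ and $n=|I|$. We identify $v\in I$ with the edge $vv^-$ of $T$.

Put $X_v=X$ for $v\in A$ and $X_v=Y$ for $v\in B$, and let $a_v=\dim X_v\ge a$. We view a point of the variety
\[
M=\prod_{v\in I}X_v
\]
as a map $\varphi$ on $V(H)$, by setting $\varphi(x)=x_0$ and $\varphi(y)=y_0$. Let $\varphi_0\in M$ send all of $A$ to $x_0$ and all of $B$ to $y_0$. This is a smooth point of $M$. It has an open neighbourhood $M_0$ on which
\begin{equation}\label{eq:open}
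(\varphi(u),\varphi(v))\in U\quad\text{and}\quad\varphi(u)\ne\varphi(v)\qquad\text{for all }u\in A,\ v\in B.
\end{equation}
Consider the following closed subsets of $M_0$, where $v\in I$ in the last two lines:
\begin{align*}
Z&=\{\varphi:\ g_j(\varphi(u),\varphi(w))=0\text{ for all }j\in[c]\text{ and all }uw\in E(H)\text{ with }u\in A\},\\
C_v&=\{\varphi:\ \varphi(v)=\varphi(v^-)\},\\
D_v&=\{\varphi:\ \varphi(v)=\varphi(u)\text{ for some earlier vertex $u$ in the same part}\}.
\end{align*}
They all contain $\varphi_0$. Let $(R,\fm)$ be the local ring of $M$ at $\varphi_0$, which has dimension $N=\sum_{v\in I}a_v$. The sets above define non-empty closed subsets of $\Spec R$, and we check the conditions of Lemma~\ref{lem:KKM} for these.

Clearly $C_v\subseteq D_v$. If $\varphi$ lies in every $D_v$, then induction along the two orders shows that $\varphi=\varphi_0$. This gives (i).

For (ii), fix $J\subsetneq I$ and put $S=I\setminus J$, so that $v(H/J)=|S|+2$. Near $\varphi_0$, the set $C_v$ is a smooth subvariety of codimension $a_v$, and so it is locally defined by $a_v$ equations. A map $\varphi\in\bigcap_{v\in J}C_v$ factors through $V(H/J)$. On this intersection, two edges of $H$ with the same image in $H/J$ impose the same $c$ equations. Moreover, the equations imposed by $xy$ hold identically. Thus $Z\cap\bigcap_{v\in J}C_v$ is locally cut out by
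\begin{align*}
\sum_{v\in J}a_v+c\bigl(e(H/J)-1\bigr)&\le\sum_{v\in J}a_v+\tau c|S|\le\sum_{v\in J}a_v+\sum_{v\in S}(a_v-1)=N-n+|J|
\end{align*}
equations, as required.

By Lemma~\ref{lem:KKM}, the containment $Z\subseteq\bigcup_vD_v$ fails in $\Spec R$, and hence it fails in $M_0$. Since $K$ is algebraically closed, there is a $K$-point $\varphi\in Z\setminus\bigcup_vD_v$. By Lemma~\ref{lem:local}, it sends edges of $H$ to edges of $G$. It is injective on each part because it avoids every $D_v$, and the two parts have disjoint images by \eqref{eq:open}. So $G$ contains $H$.

Finally, if $G$ is $H$-free, then $a<\tau c+1\le\lceil\tau\rceil c+1$. As $a$ and $c$ are integers, $a\le\lceil\tau\rceil c$. The bound on $\alpha(H)$ now follows from \eqref{eq:type}.\qed

\subsection{Proof of Lemma~\ref{lem:KKM}}

For a closed set $W\subseteq\Spec R$, write $\cH^q(W)$ for the $q$-th local cohomology module of $R$ with support in $W$. Explicitly, fix an injective resolution $I^\bullet$ of $R$. Then $\cH^q(W)$ is the $q$-th cohomology of the subcomplex $\Gamma_W(I^\bullet)$ of elements supported in $W$. An inclusion $W\subseteq W'$ induces a map $\cH^q(W)\to\cH^q(W')$, and these maps are compatible with composition. We need three standard facts \cite[Chapters 3 and 6]{BS}.
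\begin{itemize}
\item[(L1)] If $W$ is cut out by $t$ equations, then $\cH^q(W)=0$ for all $q>t$.
\item[(L2)] We have $\cH^N(\{\fm\})\ne0$, and $\cH^q(\{\fm\})=0$ for all $q>N$.
\item[(L3)] For closed sets $W$ and $W'$, there is an exact Mayer--Vietoris sequence
\[
\cdots\to\cH^q(W)\oplus\cH^q(W')\to\cH^q(W\cup W')\xrightarrow{\ \delta\ }\cH^{q+1}(W\cap W')\to\cH^{q+1}(W)\oplus\cH^{q+1}(W')\to\cdots.
\]
\end{itemize}
The sequence in (L3) comes from the short exact sequence of complexes
\[
0\to\Gamma_{W\cap W'}(I^\bullet)\to\Gamma_W(I^\bullet)\oplus\Gamma_{W'}(I^\bullet)\to\Gamma_{W\cup W'}(I^\bullet)\to0.
\]
It therefore commutes with the maps induced by enlarging $W$ and $W'$.

For closed sets $W_1,\dots,W_n$ and each $q$, we define a map
\[
\partial\colon\cH^q(W_1\cup\dots\cup W_n)\to\cH^{q+n-1}(W_1\cap\dots\cap W_n)
\]
by recursion. For $n=1$ it is the identity. For $n\ge2$, first apply $\delta$ for the pair $W_1\cup\dots\cup W_{n-1}$ and $W_n$, and then apply $\partial$ for the $n-1$ sets $W_i\cap W_n$ with $i<n$. Being a composition of connecting maps, $\partial$ commutes with the maps induced by enlarging the sets $W_i$.

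\begin{claim}\label{claim:onto}
Let $t$ be an integer. Suppose that $\cH^q\bigl(\bigcap_{i\in J}W_i\bigr)=0$ whenever $\varnothing\ne J\subseteq[n]$ and $q>t+|J|$. Then $\cH^q\bigl(\bigcup_iW_i\bigr)=0$ for all $q>t+1$, and the map
\[
\partial\colon\cH^{t+1}\Bigl(\bigcup_iW_i\Bigr)\to\cH^{t+n}\Bigl(\bigcap_iW_i\Bigr)
\]
is surjective.
\end{claim}

\begin{poc}
We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$ and $W=W_1\cup\dots\cup W_{n-1}$. By the hypothesis and induction,
\begin{equation}\label{eq:v1}
\cH^q(W)=\cH^q(W_n)=0\qquad\text{for }q>t+1.
\end{equation}
The sets $W_i\cap W_n$ with $i<n$ have union $W\cap W_n$, and they satisfy the hypothesis with $t+1$ in place of $t$. By induction again,
\begin{equation}\label{eq:v2}
\cH^q(W\cap W_n)=0\qquad\text{for }q>t+2,
\end{equation}
and $\partial$ maps $\cH^{t+2}(W\cap W_n)$ onto $\cH^{t+n}\bigl(\bigcap_iW_i\bigr)$.

Now apply (L3) to $W$ and $W_n$. For $q>t+1$, the terms on both sides of $\cH^q(W\cup W_n)$ vanish by \eqref{eq:v1} and \eqref{eq:v2}. This proves the first assertion. By \eqref{eq:v1} with $q=t+2$, the map $\delta\colon\cH^{t+1}(W\cup W_n)\to\cH^{t+2}(W\cap W_n)$ is surjective. Composing the two surjections proves the second.
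\end{poc}

Set $t=N-n$ and $Z_i=Z\cap C_i$. Every non-empty closed set contains $\fm$, so (i) gives $\bigcap_iZ_i=\bigcap_iD_i=\{\fm\}$. The sets $Z_1,\dots,Z_n$ satisfy the hypothesis of Claim~\ref{claim:onto}. For $J\ne[n]$ this follows from (ii) and (L1), and for $J=[n]$ from (L2). The inclusions $Z_i\subseteq D_i$ give a commutative square
\[
\begin{array}{ccc}
\cH^{t+1}\bigl(\bigcup_iZ_i\bigr)&\xrightarrow{\quad\iota\quad}&\cH^{t+1}\bigl(\bigcup_iD_i\bigr)\\[4pt]
{\scriptstyle\partial}\big\downarrow&&\big\downarrow{\scriptstyle\partial}\\[4pt]
\cH^N(\{\fm\})&\xrightarrow{\quad\mathrm{id}\quad}&\cH^N(\{\fm\}).
\end{array}
\]
The left map is surjective by the claim, and its target is non-zero by (L2). Hence $\iota\ne0$.

Suppose that $Z\subseteq\bigcup_iD_i$. Then $\bigcup_iZ_i\subseteq Z\subseteq\bigcup_iD_i$, so $\iota$ factors through $\cH^{t+1}(Z)$. This module is zero by (L1) and the case $J=\varnothing$ of (ii). Thus $\iota=0$, a contradiction.\qed

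\section{Upper bounds on algebraic Tur\'an exponents}\label{sec:appl}

If $H\subseteq H'$, then $\alpha(H)\le\alpha(H')$. So in each case it is enough to find a supergraph of $H$ with a good frame.

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:plus}}

The graph $H^+$ is connected, with parts $A\cup\{x\}$ and $B\cup\{y\}$. Let $T$ consist of the stars on these parts centred at $x$ and at $y$. A set $J\subsetneq E(T)$ merges some vertices of $H$ into $x$ or $y$, and leaves a non-empty set $S\subseteq V(H)$ untouched. Then $H^+/J=H[S]^+$, which has $|S|+2$ vertices and $e(H[S])+|S|+1$ edges. Hence
\[
\tau(H^+,T)=\max_{\varnothing\ne S\subseteq V(H)}\frac{e(H[S])+|S|}{|S|}=\rho(H)+1,
\]
and Theorem~\ref{thm:embed} gives
\begin{equation}\label{eq:plus}
\alpha(H)\le\alpha(H^+)\le2-\frac1{\lceil\rho(H)\rceil+1}.
\end{equation}
Together with Proposition~\ref{prop:deletion}, this proves the two bounds in Theorem~\ref{thm:main}. Since $H$ contains a cycle, a subgraph $F$ attaining $\rho(H)$ has $e(F)\ge v(F)\ge4$. Therefore
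\[
\rho(H)=\frac{e(F)}{v(F)}<\frac{e(F)-1}{v(F)-2}\le m_2(H),
\]
and so $\lceil\rho(H)\rceil+1<m_2(H)+2$. This completes the proof of Theorem~\ref{thm:main}.

The subgraph $F^+$ of $H^+$ shows that $m_2(H^+)\ge\rho(H)+1$. If $\rho(H)$ is a positive integer, then Proposition~\ref{prop:deletion} and \eqref{eq:plus} give
\[
2-\frac1{\rho(H)+1}\le2-\frac1{m_2(H^+)}\le\alpha(H^+)\le2-\frac1{\rho(H)+1}.
\]
This proves Theorem~\ref{thm:plus}.\qed

\subsection{Proof of Theorem~\ref{thm:planar}}

Every planar bipartite graph is a subgraph of a quadrangulation, that is, a connected simple plane graph in which every face is bounded by a $4$-cycle. So assume that $H$ is a quadrangulation, with parts $A$ and $B$.

Each face has one diagonal with ends in $A$ and one with ends in $B$. The former diagonals form a connected plane multigraph $P$ on $A$, and the latter form its dual $P^*$ on $B$. Choose a spanning tree $T_A$ of $P$. By planar duality, the edges of $P^*$ which do not cross $T_A$ form a spanning tree $T_B$ of $P^*$. The frame $T=T_A\cup T_B$ uses exactly one diagonal of each face, so $H\cup T$ is planar.

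For $J\subsetneq E(T)$, the graph $H/J$ is a minor of $H\cup T$. It is thus a simple planar bipartite graph on at least three vertices, and Euler's formula gives $e(H/J)\le2v(H/J)-4$. Hence $\tau(H,T)<2$, and Theorem~\ref{thm:embed} yields $\alpha(H)\le3/2$.

For the lower bound, take two disjoint copies of $K^2$, and join $(x_1,x_2)$ in the first to $(y_1,y_2)$ in the second when $x_2+y_2=x_1y_1$. This point--line incidence graph is $C_4$-free and has exponent $3/2$.\qed

\subsection{Proof of Theorem~\ref{thm:CL}}

We use the result of Sudakov and Tomon in the following form.

\begin{theorem}[\cite{ST}]\label{thm:ST}
Let $r\ge2$. If $H$ is a $K_{r,r}$-free bipartite graph in which all vertices of one part have degree at most $r$, then $\ex(n,H)=o(n^{2-1/r})$.
\end{theorem}

Let $H$ have parts $A$ and $B$, where the vertices of $B$ have degree at most $r$. Form a connected graph $H'$ as follows. Add a vertex $x$ to the first part and a vertex $y$ to the second, join $y$ to all of $A\cup\{x\}$, and join $x$ to every isolated vertex of $B$. Let $T$ consist of the two stars centred at $x$ and $y$.

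Suppose that $J\subsetneq E(T)$ leaves the sets $S_A\subseteq A$ and $S_B\subseteq B$ untouched. Counting edges by their ends in the second part, we obtain
\[
e(H'/J)-1\le|S_A|+r|S_B|,\qquad v(H'/J)-2=|S_A|+|S_B|.
\]
If $S_A\ne\varnothing$, the ratio of these quantities is less than $r$. If $S_A=\varnothing$, then $H'/J$ is a star and the ratio is $1$. So $\tau=\tau(H',T)$ is less than $r$, and we may fix a positive integer $c_0$ with $k=\tau+1/c_0<r$.

Let $G=(V,E)$ be an $H$-free algebraic graph of type $(a,b,c)$ and exponent $\beta$. Theorem~\ref{thm:embed} gives $a<\tau c+1$, and hence $a\le rc$ and $\beta\le2-1/r$. There are three cases.
\begin{itemize}
\item If $c\ge c_0$, then $a\le kc$, and so $\beta\le2-1/k$ by \eqref{eq:type}.
\item If $c<c_0$ and $\dim V\ge4rc_0$, then $\beta\le1+a/\dim V\le5/4$.
\item If $\dim V<4rc_0$, then $\beta$ belongs to a finite set depending only on $H$. By Lemma~\ref{lem:finite} and Theorem~\ref{thm:ST}, it is not equal to $2-1/r$.
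\end{itemize}
In each case $\beta\le2-1/r-\varepsilon$ for some $\varepsilon>0$ depending only on $H$.\qed

\section{Concluding remarks}\label{sec:remarks}

The copy of $H$ found in Theorem~\ref{thm:embed} is not isolated. By Krull's height theorem, it lies in a family of copies of dimension at least $a|A|+b|B|-c\,e(H)$. Over suitable finite fields, the number of copies is therefore at least of the order found in a random graph with the same part sizes and density.

The main open problem is to remove the need for field extensions. Suppose that graphs over $\F_q$ are defined by boundedly many polynomials of bounded degree in boundedly many variables, and are required to be $H$-free only over $\F_q$ itself. Is their exponent at most $2-1/(\rho(H)+C)$ for an absolute constant $C$? Our proof finds a component consisting mostly of embeddings, but the Frobenius map may permute such components without fixing any. A positive answer would extend Theorem~\ref{thm:main} to constructions like Brown's graph and the norm graphs. For the cube, Theorem~\ref{thm:planar} shows that any polynomial construction with exponent above $3/2$ must use this arithmetic effect.

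We do not know whether the upper bound in Theorem~\ref{thm:main} can be improved to $2-1/\lceil m_2(H)\rceil$. The ceiling could not be dropped, since $\alpha(C_4)=3/2$ and $m_2(C_4)=3/2$. The theorem also gives no upper bound below $3/2$, so it says nothing new about long even cycles.

Finally, in the spirit of the transference programme of \cite{DGLL}, one may ask whether $K_{s,s}$-free algebraic graphs of exponent above $2-1/(C\rho(H))$ contain an \emph{induced} copy of $H$. Lemma~\ref{lem:KKM} does not apply directly, because adding unwanted adjacencies to the sets $D_v$ destroys condition~(i).

\end{document}
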